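# OPTIMAL TESTS OF STRICT STATIONARITY FOR THRESHOLD AR-GARCH MODELS OF ARBITRARY ORDER

Claude

*Autonomous unpublished manuscript*

The Lyapounov exponent of a threshold autoregression with GARCH-type volatility is estimated from one observed path, with both the coefficients and the error density unknown. The model may have any order and any number of regimes, and the errors need only some positive moment. The estimator is asymptotically normal at rate $\sqrt n$, uniformly over compact parameter sets that contain stationary, critical and explosive models. It attains the semiparametric efficiency bound.

The resulting test of strict stationarity is locally asymptotically most powerful. Special cases include the GARCH$(p,q)$, asymmetric power GARCH, double autoregressive and threshold AR-ARCH$(p)$ models.

**1. Introduction.** Whether a conditionally heteroscedastic time series can be stationary is decided by the sign of a Lyapounov exponent. This was shown for GARCH models by Nelson (1990) and Bougerol and Picard (1992). Cline and Pu (2004) identified the exponent for threshold AR-ARCH models, where there is no product of independent matrices, and Cline (2007a) treated nonlinear AR-GARCH models. These criteria presuppose that the coefficients and the entire error distribution are known, as do the numerical methods for applying them [Cline (2007b)]. In practice one has only data. This paper shows how to decide the question from the data, and how well it can be decided.

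The model is

$$
\begin{gathered}
\xi_t=\mu_t+\sigma_te_t,\qquad \mu_t=\phi_{j0}+\sum_{i=1}^p\phi_{ji}\xi_{t-i},\\
\sigma_t^\delta=\omega_j+\sum_{i=1}^p\alpha_{ji}|\xi_{t-i}|^\delta+\sum_{k=1}^q\beta_{jk}\sigma_{t-k}^\delta ,
\end{gathered}\tag{1.1}
$$

where $p\ge1$, $q\ge0$ and $\delta>0$ are known and the $e_t$ are i.i.d. with unknown density $f$. The space $\mathbb R^p$ is partitioned into finitely many known Borel cones, the regimes, and $j=j(t)$ labels the one containing $X_{t-1}=(\xi_{t-1},\dots,\xi_{t-p})$. With $H_t=(\sigma_t,\dots,\sigma_{t-q+1})$, the state $Z_t=(X_t,H_t)$ is a Markov chain. It starts from a fixed point with $X_0\neq0$. We observe $X_0,\xi_1,\dots,\xi_n$, but not $H_0$.

For first-order models the exponent is an explicit integral, such as $\frac12E\log(\alpha e_1^2+\beta)$, and it can be estimated by averaging over residuals. Ling (2004) did this for the first-order double autoregression. Following Jensen and Rahbek (2004), Francq and Zakoïan (2012, 2013) developed inference without stationarity for GARCH$(1,1)$ and its asymmetric versions, and obtained tests of strict stationarity. Further first-order tests are in Guo, Li and Li (2019) and Tao, Gong and Li (2024). For higher orders, Chan and Ng (2009) estimate the coefficients of explosive GARCH models. We know of no published distribution theory for an estimated exponent that holds across the stationarity boundary of a higher-order model, even for GARCH$(p,q)$.

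There are two obstacles. First, the exponent is an implicit, nonlinear functional of $f$, defined by a discontinuous recursion that need not contract when two copies are driven by the same errors. Second, the intercepts can be estimated at the usual rate on one side of the boundary and not at all on the other, and a test has to work in the transition.

We place no restriction on the location or scale of $f$. Define

$$
\|g\|_k=\sum_{i=0}^k\int(1+|u|)^i|g^{(i)}(u)|\,du,\qquad s(u)=-\Big(\frac{f'(u)}{f(u)},\,1+\frac{uf'(u)}{f(u)}\Big)^{\!\top}.
$$

ASSUMPTION A.1. The density $f$ is positive and three times continuously differentiable, $\|f\|_3<\infty$, $E|s(e_1)|^2<\infty$, and $E|e_1|^{r_0}<\infty$ for some $r_0>0$.

This allows normal and logistic errors, Student errors with any degrees of freedom, and finite mixtures of these. Since the scale of $f$ is free, we normalize $\alpha_{11}=1$. Coefficients of the same kind (mean intercept, mean slope, $\omega$, $\alpha$ or $\beta$) may be constrained to be equal, and any $\phi_{ji}$ may be constrained to vanish. The free coefficients form $\theta=(\lambda,\eta)$, where $\eta$ contains the intercepts $\phi_{j0},\omega_j$ and $\lambda$ contains the rest.

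ASSUMPTION A.2. Each regime has positive Lebesgue measure. The parameter lies in a compact box $\Theta$ on which all $\omega_j,\alpha_{ji},\beta_{jk}$ are positive.

Following Cline and Pu (2004), we delete the intercepts to obtain a homogeneous chain $Z_t^*=F(Z_{t-1}^*,e_t)$, and call $Z_t^*/\|X_t^*\|$ the *collapsed* chain. Starred quantities refer to the homogeneous model.

Let $D_t$ be the matrix with the two rows $\sigma_t^{-1}\partial_\theta\mu_t$ and $\partial_\theta\log\sigma_t$, where the observations and the initial state are held fixed. Then

$$
D_t=R_t+\sum_{k=1}^q\operatorname{diag}(0,\pi_{tk})D_{t-k},\qquad \pi_{tk}=\beta_{j(t)k}\,\sigma_{t-k}^\delta/\sigma_t^\delta, \tag{1.2}
$$

where $R_t$ is the same derivative with $H_{t-1}$ also held fixed. Both $R_t$ and $\pi_{tk}$ are bounded functions of $Z_{t-1}$. In the homogeneous model they are functions of the collapsed state, and the $\eta$ columns vanish. We will see that the collapsed chain and $D_t^*$ always have stationary versions.

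ASSUMPTION A.3. For each $\theta\in\Theta$ and each $a=(a_\lambda,0)\ne0$, the stationary version of $D_t^*a$ is not almost surely constant.

This says that a change of slopes cannot be mistaken for a change in the location or scale of $f$. For GARCH models it follows from the usual condition of no common roots.

Section 2 gives the stability criterion for a known model. Section 3 defines the estimator and states the main results. Section 4 treats examples, and Section 5 has the proofs.

**2. The criterion when the model is known.** Let $\ell(z,u)=\log(\|F(z,u)\|/\|z\|)$ and $\bar\ell(z)=E\ell(z,e_1)$. Let $P$ and $P^*$ be the transition operators of $Z_t$ and $Z_t^*$.

THEOREM 2.1. *Under Assumptions* A.1 *and* A.2 *the collapsed chain has a unique stationary distribution $\Pi^*$. Put*

$$
\gamma=\gamma(\theta,f)=\int\bar\ell\,d\Pi^*,\qquad \nu=\sum_{t\ge0}\big((P^*)^t\bar\ell-\gamma\big).
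$$

*The series converges uniformly. The chain $Z_t$ has a stationary distribution if and only if $\gamma<0$, and it is then unique. In all cases $n^{-1}\log(1+\|Z_n\|)\to\max(\gamma,0)$ in probability.*

This theorem is background for what follows. When $q=0$, $\gamma$ is the exponent $\log\rho$ of Cline and Pu (2004), and $\nu$ solves their near-equilibrium equation exactly. The last assertion shows why the observed growth rate cannot serve as our estimator: it is inconsistent throughout the stationary region.

**3. The estimator and the main results.** We first describe the limiting variance. Define

$$
M(z,u)=\ell(z,u)+\nu(F(z,u))-\nu(z)-\gamma,\qquad \psi(u)=\int M(z,u)\,\Pi^*(dz).
$$

For the stationary collapsed chain, put $\dot\gamma=E[M(Z_0^*,e_1)D_1^{*\top}s(e_1)]$. Let $D$ have the stationary law of $D_t$ if $\gamma<0$, and that of $D_t^*$ if $\gamma\ge0$. Let $\Lambda=Es(e_1)s(e_1)^\top$, which is positive definite, and set

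$$
\begin{gathered}
I=E[(D-ED)^\top\Lambda(D-ED)],\qquad v=\dot\gamma-(ED)^\top E[\psi(e_1)s(e_1)],\\
\tau^2=\tau^2(\theta,f)=E\psi(e_1)^2+v^\top I^+v,
\end{gathered}\tag{3.1}
$$

where $I^+$ is the Moore–Penrose inverse.

The estimator is built in four parts, none of which uses the sign of $\gamma$. Let $m=\lceil\log^2n\rceil$ and $b=n^{-1/5}$. Write $\operatorname{av}$ for the average over $1\le t\le n$. For a function $\chi$ on $\mathbb R$ put $\dot\chi(u)=\chi'(u)(1,u)$.

*(a) Pilot fit.* Compute $\mu_t(\theta),\sigma_t(\theta)$ from the data by (1.1), replacing $H_0$ by $(1,\dots,1)$. Let $g_{(l,r)}$ be the Cauchy density with location $l$ and scale $r$. Maximize

$$
\sum_{t=1}^n\log g_{(\mu_t(\theta)+l\sigma_t(\theta),\,r\sigma_t(\theta))}(\xi_t)
$$

over $(\theta,l,r)\in\Theta\times[-m,m]\times[1/m,m]$. Let $\tilde\theta=(\tilde\lambda,\tilde\eta)$ be the resulting value of $\theta$. Put $\tilde e_t=(\xi_t-\mu_t(\tilde\theta))/\sigma_t(\tilde\theta)$, let $\tilde D_t$ be the fitted derivative matrix, and put $\tilde D_t^\circ=\tilde D_t-\operatorname{av}\tilde D_t$.

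*(b) Exponent of the fitted model.* Fix a smooth, compactly supported kernel $K$ with integral one and vanishing first and second moments. Set

$$
K_u(y)=\frac1{b\sqrt{1+y^2}}K\Big(\frac{\operatorname{arsinh}y-\operatorname{arsinh}u}{b}\Big),\qquad \hat f=\operatorname{av}K_{\tilde e_t}.
$$

Fix a smooth 1-Lipschitz function $\operatorname{cut}$ that equals the identity on $[-1,1]$ and whose derivative has compact support. Run the homogeneous recursion from $(1,\dots,1)$ with errors $u_1,\dots,u_m$, and let $Y_\lambda=m\operatorname{cut}(\ell(Z^*_{m-1},u_m)/m)$. For integrable $g$, possibly signed, define

$$
\begin{aligned}
\Gamma(\lambda,g)&=\int Y_\lambda\prod_{i=1}^mg(u_i)\,du_i,\\
\Psi(\lambda,g)(u)&=\sum_{k=1}^m\Big(\int Y_\lambda|_{u_k=u}\prod_{i\ne k}g(u_i)\,du_i-\Gamma(\lambda,g)\Big).
\end{aligned}
$$

These integrals can be evaluated by simulating the collapsed chain. Put $\hat\psi(u)=\int\Psi(\tilde\lambda,\hat f)K_u$.

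*(c) Score.* Let $B(u)=(\cos(i\operatorname{arccot}u))_{1\le i\le m}$ and $\hat A=\operatorname{av}\dot B(\tilde e_t)$. Let $\hat V$ be the sample covariance matrix of the $B(\tilde e_t)$ plus $m^{-1}\mathrm{Id}$. Put $\hat s=\hat A^\top\hat V^{-1}B$ and $\hat\Lambda=\hat A^\top\hat V^{-1}\hat A$.

*(d) Correction.* Put

$$
\begin{gathered}
\hat I=n^{-1}\mathrm{Id}+\operatorname{av}\tilde D_t^{\circ\top}\hat\Lambda\tilde D_t^\circ,\qquad
\hat G=\operatorname{av}\tilde D_t^{\circ\top}\hat s(\tilde e_t),\\
\hat v=\nabla_\theta\Gamma(\tilde\lambda,\hat f)-\big(\operatorname{av}\dot{\hat\psi}(\tilde e_t)\ \operatorname{av}\tilde D_t\big)^\top,
\end{gathered}
$$

where the gradient is taken with $\hat f$ fixed and has zero $\eta$ component. Finally,

$$
\hat\gamma=\Gamma(\tilde\lambda,\hat f)+\hat v^\top\hat I^{-1}\hat G,\qquad
\hat\tau^2=\operatorname{av}\hat\psi(\tilde e_t)^2+\hat v^\top\hat I^{-1}\hat v. \tag{3.2}
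$$

Let $\Phi$ be the standard normal distribution function.

THEOREM 3.1. *Suppose Assumptions* A.1–A.3 *hold. Then $\tau(\cdot,f)$ is positive and continuous on $\Theta$, $\hat\tau\to\tau(\theta,f)$ in probability uniformly on $\Theta$, and*

$$
\sup_{\theta\in\Theta}\sup_{y\in\mathbb R}\Big|P_{\theta,f}\Big(\frac{\sqrt n(\hat\gamma-\gamma(\theta,f))}{\hat\tau}\le y\Big)-\Phi(y)\Big|\to0 .
$$

COROLLARY 3.2. *Under the same assumptions, fix $y$ and declare the model stationary when $\sqrt n\hat\gamma<-y\hat\tau$. Uniformly on $\Theta$, this happens with probability*

$$
\Phi\big(-y-\sqrt n\,\gamma(\theta,f)/\tau(\theta,f)\big)+o(1).
$$

*Thus the test has asymptotic level $\Phi(-y)$ uniformly over the nonstationary models, and its power tends to one whenever $\sqrt n\gamma\to-\infty$.*

These procedures cannot be improved. Let $\mathcal G$ consist of the finite linear combinations of $\cos(i\operatorname{arccot}u)$, $i\ge0$, that have mean zero under $f$. It is dense among the mean zero functions in $L^2(f)$. For $k=(a,g)$ with $g\in\mathcal G$, let $P_{n,k}$ be the law of the sample under the parameter $\theta+a/\sqrt n$ and the density $f(1+g/\sqrt n)$. Let $\gamma_{n,k}$ be the corresponding exponent.

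THEOREM 3.3. *Suppose Assumptions* A.1–A.3 *hold and $\theta$ is interior to $\Theta$. Then $\sqrt n(\gamma_{n,k}-\gamma)\to\gamma'(k):=a^\top\dot\gamma+E\psi(e_1)g(e_1)$, and the following hold.*

(i) *Under every $P_{n,k}$, $\sqrt n(\hat\gamma-\gamma_{n,k})$ converges in law to $N(0,\tau^2)$. If another estimator, centered and scaled in the same way, has a limit law independent of $k$, that law is the convolution of $N(0,\tau^2)$ with some distribution.*

(ii) *Let $\gamma=0$. Suppose a sequence of tests rejects with $P_{n,k}$-probability at most $\Phi(-y)+o(1)$ whenever $\gamma'(k)>0$. Then, whenever $\gamma'(k)<0$, it rejects with probability at most $\Phi(-y+|\gamma'(k)|/\tau)+o(1)$. The test of Corollary* 3.2 *satisfies the hypothesis and attains this bound for every such $k$.*

Reversing signs gives the same conclusions when stationarity is the null hypothesis. The proof proceeds as follows.

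STEP 1. We couple two chains so that their observations agree, rather than their errors. They then visit the same regimes, and the discontinuities do no harm (Lemmas 5.1–5.3).

STEP 2. Piggybacking on $\nu$, as Cline and Pu (2004) do, controls a random quantity $T$ that measures the fraction of time spent at low volatility (Lemmas 5.4–5.6).

STEP 3. The information about the slopes has order $n$ and that about the intercepts has order $nT$. The pilot fit nearly attains both rates (Lemmas 5.7 and 5.8).

STEP 4. The residuals and the functional $\Gamma$ are linearized (Lemmas 5.9 and 5.10).

STEP 5. The intercept error, roughly $(nT)^{-1/2}$, enters $\hat\gamma$ with weight roughly $T$. Its effect is therefore negligible whenever $T\to0$, however slowly. This gives the uniformity in Theorem 3.1.

Several tools are borrowed. The one-step correction is standard for stationary time series [Drost, Klaassen and Werker (1997)]. The series estimate of the score follows Newey (1988). Polynomial functionals of increasing order in the error distribution were used for linear processes by Schick and Wefelmeyer (2004). The form of optimality in (ii) is that of Choi, Hall and Schick (1996).

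The results have limits. The regimes are known cones, so estimated thresholds are not covered. Uniformity is in $\theta$ for each fixed $f$, and optimality refers to the model with no symmetry or moment constraint on $f$. The tuning constants were chosen for the proofs, and we have not studied finite samples.

**4. Examples.** Put $Q_t=\operatorname{diag}(1,1-\sum_k\pi_{tk})$. By (1.2), for any $a$ and any $a_0\in\mathbb R^2$,

$$
R_ta-Q_ta_0=(D_ta-a_0)-\sum_k\operatorname{diag}(0,\pi_{tk})(D_{t-k}a-a_0). \tag{4.1}
$$

Suppose $D_t^*a=(l,r/\delta)^\top$ almost surely, and write $\phi',\alpha',\beta'$ for the changes of coefficients represented by $a$. Then (4.1) gives, in regime $j$,

$$
\sum_i\phi'_{ji}\xi^*_{t-i}=l\sigma_t^*,\qquad
\sum_i(\alpha'_{ji}-r\alpha_{ji})|\xi^*_{t-i}|^\delta+\sum_k\beta'_{jk}\sigma_{t-k}^{*\delta}=0. \tag{4.2}
$$

To verify Assumption A.3 it suffices to show that $l=0$ and $\beta'=0$. Indeed, consecutive observations have an almost everywhere positive joint density. So (4.2) then gives $\phi'=0$ and $\alpha'=r\alpha$, and $\alpha'_{11}=0$ forces $r=0$.

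EXAMPLE 4.1 [The TAR-ARCH$(p)$ model]. Let $q=0$, $\delta=2$ and $p\ge2$, with arbitrary regimes. Squaring the first equation of (4.2) equates a quadratic form of rank at most one with $l^2$ times a form of rank $p$. Hence $l=0$ and Assumption A.3 holds. One regime gives the double autoregression, for which $p=1$ is also allowed because $|x|$ is not linear. The case $p=1$ with two freely varying mean slopes is excluded.

EXAMPLE 4.2 [The TAR-GARCH$(p,1)$ model]. Let $q\ge1$. With positive probability $X^*_{t-1}$ lies in a bounded part of regime $j$ while $|\xi^*_{t-p-1}|$ is as large as we please. Then $\sigma^*_{t-1}$ and $\sigma_t^*$ are large too. Thus $l=0$, and $\beta'=0$ if $q=1$. So Assumption A.3 always holds when $q=1$.

EXAMPLE 4.3 [The GARCH$(p,q)$ model]. Take one regime, and suppose that $\mathcal A(z)=\sum\alpha_iz^i$ and $\mathcal B(z)=1-\sum\beta_kz^k$ have no common root. Applying the lag polynomial $\mathcal B$ to the second equation of (4.2) yields

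$$
\mathcal B(z)\sum_i(\alpha_i'-r\alpha_i)z^i+\mathcal A(z)\sum_k\beta_k'z^k=0 .
$$

Hence $\mathcal B$ divides $\sum\beta'_kz^k$. The latter has degree at most $q$ and vanishes at $0$, so $\beta'=0$. Example 4.2 gives $l=0$. The same argument covers asymmetric power GARCH, where $\alpha_i$ depends on the sign of $\xi_{t-i}$, provided $\mathcal B$ and the two ARCH polynomials have no common root.

EXAMPLE 4.4 [The GARCH$(1,1)$ model]. Here $\log(\sigma_{t+1}^*/\sigma_t^*)=\frac12\log(\alpha e_t^2+\beta)$, so $M(z,u)=\frac12\log(\alpha u^2+\beta)-\gamma$. For $\gamma\ge0$ it follows that $v=0$ and $\tau^2=\frac14\operatorname{var}\log(\alpha e_1^2+\beta)$. Up to the normalization of $\gamma$, this is the variance in the test of Francq and Zakoïan (2012). Theorem 3.3 shows that it cannot be reduced when $f$ is unknown.

**5. Proofs.** Assumptions A.1 and A.2 are in force throughout, and A.3 is used from Lemma 5.7 on. Fix a sequence $\theta_n=(\lambda_n,\eta_n)\to\theta$ in $\Theta$. The $n$th sample is generated with $\theta_n$, while $\gamma,\psi,I,\dots$ without arguments refer to $\theta$. Statements involving $n$ are for large $n$. The constants $c,C>0$ and $\rho<1$ may change from line to line but do not depend on $n$, $t$ or the current state.

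Given the previous state $z=(x,h)$,

$$
\sigma\asymp1+\|z\|,\quad|\mu|\le C\sigma,\qquad\sigma^*\asymp\|z\|,\quad|\mu^*|\le C\sigma^*. \tag{5.1}
$$

Since $\|f\|_1<\infty$, the function $(1+|u|)f(u)$ is bounded and vanishes at infinity, and

$$
d_{\rm TV}(\mu+\sigma e_1,\mu'+\sigma'e_1)\le C\big(|\mu'-\mu|/\sigma+|\log(\sigma'/\sigma)|\big). \tag{5.2}
$$

Given a path of either chain, consider a walk backward in time from $t$. At $u\ge1$ it jumps to $u-k$ with probability $\pi_{uk}$ and otherwise stops. It also stops on reaching a time $u\le0$. Let $\mathbf E_t$ denote expectation over the walk, and let $S_{t,u}$ be the probability that it ends at or before $u$.

If $\sigma'_t$ is computed from the same observations with other coefficients and initial values, induction gives

$$
(\sigma_t'/\sigma_t)^\delta=\mathbf E_t\mathcal W. \tag{5.3}
$$

Here $\mathcal W$ is the product of the ratios $\beta'/\beta$ along the jumps and a terminal factor. At an endpoint $u\ge1$ this factor is the ratio of the two values of $\omega_j+\sum_i\alpha_{ji}|\xi_{u-i}|^\delta$. At $u\le0$ it is $(\sigma'_u/\sigma_u)^\delta$. There are at most $t$ jumps, so the $i$th parameter derivatives of $\log\sigma_t$ are bounded by $C_it^i$.

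LEMMA 5.1. *For either chain and any initial state, $ES_{t,u}\le C\rho^{t-u}$ for $0\le u\le t$.*

PROOF. We may take $q\ge1$. For $t>u$ we have $S_{t,u}=\sum_k\pi_{tk}S_{t-k,u}$, so the maximum of $q$ consecutive values is nonincreasing in $t$. For $t\ge2$, (5.1) gives $\sigma_{t-k}\le C\sigma_{t-1}$ for $1\le k\le q$. Hence $|\xi_{t-1}|\ge\sigma_{t-1}$ implies $\sum_k\pi_{tk}\le1-c$. A run of $q$ such events has conditional probability bounded below, and it reduces the maximum by the factor $1-c$. □

By (1.2), the second row of $D_t$ is the walk expectation of the sum of the second rows of $R_u$ over the visited times $u\ge1$. Dropping the times $u\le t-k$ changes it by at most $C\sum_{1\le u\le t-k}S_{t,u}$. Thus $D_t$ has uniformly bounded moments of every order. In every $L^r$ it is approximated, uniformly in $t$, by a bounded function of the preceding $k$ states. We call this *truncation*. It also defines $D_t$ for a stationary chain.

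Let $d_0(z,z')=\max_k|\log(h_k/h'_k)|$ if $x=x'$ (zero if $q=0$), and $d_0=\infty$ otherwise. Let $\mathcal L$ be the space of bounded Borel functions that are Lipschitz for $d_0$, normed by the supremum plus the Lipschitz constant. Functions of the collapsed state are identified with scale invariant functions.

Call $w(\theta,z)$ *admissible* if it is bounded, takes values in a separable Hilbert space, is Borel in $x$, and is continuous in $(\theta,h)$ for each $x$. Write $\Pi_n\Rightarrow\Pi$ for weak convergence in the coordinates $(x,\log h)$ together with total variation convergence of the $x$-marginals.

LEMMA 5.2. *Let $\Pi_n\Rightarrow\Pi$ and let $w$ be admissible. Then $\int w(\theta_n,\cdot)\,d\Pi_n\to\int w(\theta,\cdot)\,d\Pi$. Moreover, for each $\varepsilon>0$ there is a bounded $d_0$-Lipschitz $w_\varepsilon$ within $\varepsilon$ of $w(\theta,\cdot)$ in $L^1(\Pi)$ and, for large $n$, of $w(\theta_n,\cdot)$ in $L^1(\Pi_n)$.*

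PROOF. By tightness we may restrict $\log h$ to a cube. Then $x\mapsto w(\cdot,x,\cdot)$ is a bounded measurable map into a separable space of continuous functions. In $L^1$ of the $x$-marginal of $\Pi$, approximate it by a simple map with Lipschitz values. This gives $w_\varepsilon=\sum_i1_{A_i}(x)w_i(h)$, and total variation convergence transfers the approximation to $\Pi_n$. Approximating each $1_{A_i}$ by a bounded continuous function proves the first assertion. □

LEMMA 5.3. *The collapsed chain has a unique stationary law, and*

$$
\sup_z|(P^*)^tw(z)-\Pi^*w|\le C\rho^t\|w\|_{\mathcal L}
$$

*for scale invariant $w$, uniformly on $\Theta$. Suppose $PV\le(1-c)V+C$ for some $V\asymp(1+\|z\|)^\kappa$ with $\kappa>0$. Then $Z_t$ has a unique stationary law $\Pi$, and $|P^tw-\Pi w|\le C\rho^t(1+V)\|w\|_{\mathcal L}$.*

PROOF. We use the argument of Hairer, Mattingly and Scheutzow (2011), writing $P$ for either operator and taking $V=0$ for the collapsed chain.

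Suppose $d_0(z,z')=\varepsilon\le1$. While the observations agree, (5.3) gives $|\log(\sigma_t'/\sigma_t)|\le C\varepsilon S_{t,0}$. By (5.2) and Lemma 5.1, successive maximal couplings keep the observations equal forever, except with probability $C_1\varepsilon$. In particular $P\mathcal L\subset\mathcal L$. Put $d=\min(1,(1+4C_1)d_0)$. For large $k$, Lemma 5.1 now gives $Ed(Z_k,Z_k')\le d(z,z')/2$ whenever $d(z,z')<1$. Fix such a $k>p+q$ for which also $P^kV\le V/8+C_2$.

Next suppose $V(z)+V(z')\le4C_2$. For the collapsed chain, choose representatives of norm one. With probability bounded below, the two chains can be made to produce the same observations, with the first $p$ in $[1,2]$ and the next $k-p$ in $[L,2L]$. From time $p+1$ the regimes and ARCH terms agree. Thus $|\sigma_t^\delta-\sigma_t'^\delta|$ is bounded independently of $L$, whereas $\sigma_t\ge cL$ for $p+2\le t\le k$. Taking $L$ large gives $Ed(Z_k,Z'_k)\le1-c$.

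Let $\tilde d^2=d\,(1+\varepsilon V(z)+\varepsilon V(z'))$. By the Cauchy–Schwarz inequality,

$$
(E\tilde d(Z_k,Z_k'))^2\le Ed(Z_k,Z_k')\,\big(1+\varepsilon(V(z)+V(z'))/8+2\varepsilon C_2\big).
$$

Divide by $\tilde d^2(z,z')$. The ratio is at most $(1+2\varepsilon C_2)/2$ if $d<1$. If $d=1$ it is at most $(1-c)(1+3\varepsilon C_2)$ when $V(z)+V(z')\le4C_2$, and at most $(1+3\varepsilon C_2)/(1+4\varepsilon C_2)$ otherwise. All three are below one for small $\varepsilon$. So $P^k$ contracts Lipschitz constants for $\tilde d$, and

$$
|P^tw(z)-P^tw(z')|\le C\rho^t(1+V(z)+V(z'))\|w\|_{\mathcal L}.
$$

Integrating $z'$ against $P(z,\cdot)$ shows that the laws $P^t(z,\cdot)$ are Cauchy in the bounded Lipschitz metric, and that their $x$-marginals are Cauchy in total variation. They therefore converge in the sense $\Rightarrow$ to a law independent of $z$. Lemma 5.2, applied to $w$ and $Pw$, gives the bound and stationarity. Uniqueness follows by dominated convergence. □

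For a fixed number $k$ of steps, (5.2) provides two more couplings of chains started at the same $z$. In each, with probability tending to one, the observations agree and the ratios of the volatilities tend to one.

- (C1) The chains have parameters $\theta_n$ and $\theta$, and $n\to\infty$. The convergence is uniform in $z$.
- (C2) One chain is original, the other homogeneous, and $\|z\|\to\infty$. The convergence is uniform on $\Theta$. Here we use that $\|Z_t\|/\|z\|$ is bounded away from zero in probability, because $f$ is bounded.

By (C1) and Lemma 5.3, if $t_n\to\infty$, then

$$
\text{the law of the collapsed chain at time }t_n\text{ under }\theta_n\ \Rightarrow\ \Pi^*. \tag{5.4}
$$

Also, conditional expectations given $Z_0=z$ of bounded functions of finitely many observations, continuous in $(\theta,h)$, are admissible by Scheffé's lemma.

By (5.1), with $u_z=-\mu^*/\sigma^*$ bounded,

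$$
\log|u-u_z|-C\le\ell(z,u)\le\log(1+|u|)+C. \tag{5.5}
$$

Thus $|\ell(z,e_1)|$ has a uniformly bounded exponential moment, and $\bar\ell$ is admissible. When $q\ge1$ the derivatives of $\ell$ in $\log h$ are bounded, since $\sigma^*(1+|u|)\le C\|F(z,u)\|$. Hence $\bar\ell\in\mathcal L$. By Lemma 5.3 and its proof, the series for $\nu$ converges in $\mathcal L$ uniformly on $\Theta$. By (5.4) and Lemma 5.2, $\gamma$ is continuous in $\theta$.

LEMMA 5.4. *Let $M_n$ be the terminal values of square integrable vector martingales started at zero. Suppose $\langle M\rangle_n=O_P(a_ny_n)$, where $a_n$ is deterministic and $y_n\in(0,C]$ is random. Then $|M_n|^2=O_P(a_ny_n^{1-\varepsilon})$ for every $\varepsilon\in(0,1)$.*

PROOF. Stopping before the predictable variation exceeds $La_n2^{-i}$ gives

$$
P\big(|M_n|^2>L'a_n2^{-i(1-\varepsilon)},\ \langle M\rangle_n\le La_n2^{-i}\big)\le(L/L')2^{-i\varepsilon}.
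$$

Sum over $i\ge0$, and take first $L$ and then $L'$ large. □

For small $\kappa>0$ define

$$
T=\frac1n\Big(1+\sum_{t=1}^n\sigma_t^{-\kappa}\Big)\in[1/n,C].
$$

By Lemma 5.4 and the arithmetic–geometric mean inequality,

$$
\langle M\rangle_n\le CnT\quad\Longrightarrow\quad|M_n|\le c\,nT+O_P(T^{-\varepsilon})\quad\text{for all }c,\varepsilon>0. \tag{5.6}
$$

LEMMA 5.5. *For all sufficiently small $\kappa$ the following hold.*

(i) *If $\gamma<0$, the drift condition of Lemma* 5.3 *holds, $\sup_{n,t}E\|Z_t\|^\kappa<\infty$, and $1/T=O_P(1)$.*

(ii) *If $\gamma\ge0$, then $ET\to0$.*

(iii) *For some $L$, the count $N=\#\{t\le n:\|Z_{t-1}\|\le L\}$ satisfies $nT\le CN+O_P(T^{-\varepsilon})$ for every $\varepsilon>0$.*

PROOF. Let $U(z)=\log(1+\|z\|)+\nu_{\theta_n}(z)+C\ge0$ and $\gamma_n=\gamma(\theta_n,f)$. Given $Z_0=z$, let $Y=U(Z_1)-U(z)$. There is $\kappa_0>0$ such that

$$
Ee^{\kappa_0|Y|}\le C,\qquad P(Y\ge L)\ge c_L>0\ \text{ for all }L,\qquad|EY-\gamma_n|\le Ce^{-\kappa_0U(z)}. \tag{5.7}
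$$

The first two bounds follow from (5.1), as (5.5) did. For the third take $\|z\|\ge1$, and note that $\bar\ell+P^*\nu-\nu=\gamma_n$ at $\theta_n$. By (5.2), $|P\nu-P^*\nu|\le C\|z\|^{-\min(1,\delta)}$. With a common error $e_1$, the quantities $1+\|Z_1\|$ and $\|Z_1^*\|$ differ by at most $C\|z\|^{1-\min(1,\delta)}(1+|e_1|)$. Each is at least $c\|z\||e_1-u|$ for some bounded $u$. The inequality $\log(1+y)\le C_ry^r$, with $r$ small, completes (5.7).

If $\gamma<0$, Taylor's formula gives $Ee^{\kappa Y}\le1-c$ for small $\kappa$ and large $\|z\|$. Thus $V=e^{\kappa U}$ satisfies the drift condition uniformly in $n$. Since $1/T\le\operatorname{av}\sigma_t^\kappa$, (i) follows.

Now let $W=e^{-\kappa U}$, so that $W(Z_{t-1})\asymp\sigma_t^{-\kappa}$. If $\gamma>0$, then $PW\le(1-c)W$ for $\|z\|>L$. By optional stopping, a chain started sufficiently far out enters $\{\|z\|\le L\}$ with probability at most $1/2$. From that set it moves so far out in one step with probability at least $c$. Hence $EN\le C$. Summing $PW-W\le-cW+C1_{\{\|z\|\le L\}}$ gives $E(nT)\le C$. This proves (ii) and (iii) when $\gamma>0$.

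If $\gamma\le0$, write $Ee^{-\kappa Y}=1-\kappa EY+E(e^{-\kappa Y}-1+\kappa Y)$. The last term is bounded away from zero by (5.7). So for large $L$,

$$
PW-W\ge cW-C1_{\{\|z\|\le L\}}.
$$

Summed along the path, the left side is $O(1)$ plus a martingale with predictable variation at most $CnT$. Thus (5.6) gives (iii).

Finally let $\gamma=0$. Consider the convex function $J(u)=\int_0^{(u-L)^+}(1-e^{-\kappa_0y})\,dy$. The remainder $J(u+y)-J(u)-J'(u)y$ is nonnegative. It is at least $ce^{-\kappa_0(u-L)}$ for $u\ge L$ and $y\ge1$, with $c$ independent of $L$. It is at least $c$ for $0\le u<L$ and $y\ge L+1$, and there $J'(u)=0$. For large $L$, (5.7) therefore gives

$$
P(J\circ U)-J\circ U\ge ce^{-\kappa_0U}-|\gamma_n| .
$$

By (5.7) again, $EU(Z_t)\le C(1+t)$ and $EU(Z_t)^2-EU(Z_{t-1})^2\le C|\gamma_n|t+C$. Hence $EJ(U(Z_n))\le EU(Z_n)=o(n)$. Summing the last display gives $\operatorname{av}Ee^{-\kappa_0U(Z_{t-1})}\to0$, which implies (ii). □

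PROOF OF THEOREM 2.1. Take $\theta_n=\theta$. The assertions about $\Pi^*$ and $\nu$ have been proved, and Lemmas 5.3 and 5.5(i) settle the case $\gamma<0$. If $\gamma\ge0$, then $ET\to0$ from every initial state, which is incompatible with a stationary law. The growth rate is zero for $\gamma\le0$ because $EU(Z_n)=o(n)$. For $\gamma>0$, (5.7) and $E(nT)\le C$ give $U(Z_n)=n\gamma+O_P(\sqrt n)$. □

Let $D_t^\eta$ denote the $\eta$ columns of $D_t$.

LEMMA 5.6. *The averages of $D_t$ and $D_t\otimes D_t$ converge in probability to $ED$ and $E(D\otimes D)$. If $\gamma\ge0$, the averages of products of two entries of $(R_t,Q_t)$ converge to their means in the stationary collapsed chain. For small $\kappa$,*

$$
\operatorname{av}(1+|D_t|)|D_t^\eta|=O_P(T^{9/10}). \tag{5.8}
$$

PROOF. Let $\Pi$ be the stationary law at $\theta$ if $\gamma<0$. Otherwise let $\Pi=\Pi^*$ and consider only scale invariant functions. Lemmas 5.3 and 5.5, with (C1) and (C2), give for fixed $k$

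$$
\sup_{\|w\|_{\mathcal L}\le1}\operatorname{av}E|P_{\theta_n}^kw(Z_t)-\Pi w|\le C\rho^k+o(1).
$$

The variables $w(Z_{t+k})-P_{\theta_n}^kw(Z_t)$ are bounded, centered and uncorrelated at lags $k$ or more. Hence $\operatorname{av}w(Z_t)\to\Pi w$, and the mean empirical laws converge in the sense $\Rightarrow$. Lemma 5.2 extends this law of large numbers to admissible functions.

Now truncate $D_t$ to $k$ states. By the same absence of correlation, each function being averaged may be replaced by its conditional expectation given $Z_{t-k}$, which is admissible. When $\gamma\ge0$, (C2) and Lemma 5.5(ii) allow us to replace it further by its homogeneous version. This proves the first two assertions.

For $\kappa\le\min(1,\delta)$, the $\eta$ columns of $R_t$ are $O(\sigma_t^{-\kappa})$. Therefore $1+|D_t|\le w_t$ and $|D_t^\eta|\le w_t\sigma_t^{-\kappa}$, where

$$
w_t=C\sum_{u=1}^tS_{t,u}\big(1+(\sigma_t/\sigma_u)^\kappa\big).
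$$

Since $\sigma_{t+1}\le C(1+|e_t|)\sigma_t$, Lemma 5.1 and the Cauchy–Schwarz inequality give $Ew_t^{20}\le C$ for small $\kappa$. Hölder's inequality yields (5.8). □

We fix such a $\kappa$ from now on.

LEMMA 5.7. *For every $\varepsilon>0$, simultaneously for all $a=(a_\lambda,a_\eta)$ and $a_0$,*

$$
n|a_\lambda|^2+nT|a_\eta|^2\le O_P(1)\Big(\sum_{t=1}^n|R_ta-Q_ta_0|^2+T^{-\varepsilon}(|a|^2+|a_0|^2)\Big). \tag{5.9}
$$

*Consequently, with $D_t^\circ=D_t-\operatorname{av}D_t$,*

$$
n|a_\lambda|^2+nT|a_\eta|^2\le O_P(1)\Big(\sum_{t=1}^n|D_t^\circ a|^2+T^{-\varepsilon}|a|^2\Big). \tag{5.10}
$$

PROOF. Write $y=(a_\lambda,a_0)$ and $r_t=|R_ta-Q_ta_0|^2$. Suppose $r_t^*=0$ in the stationary collapsed chain. Iterating (4.1) and using Lemma 5.1 gives $D_t^*a=a_0$, so $y=0$ by Assumption A.3. Thus $Er_t^*\ge c|y|^2$ under $\Pi^*$. By Lemma 5.3, (C1) and (C2), there is $k_1$ such that

$$
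E_zr_{k_1}\ge c|y|^2-o(1)(|y|^2+|a_\eta|^2)\qquad\text{as }\|z\|\to\infty.
$$

Let $L$ be as in Lemma 5.5(iii). From $\|z\|\le L$, the chain reaches a bounded part of any given regime in $p$ steps with probability bounded below. Hence

$$
E_zr_{p+1}\ge c|a_\eta|^2-C|y|^2\qquad\text{for }\|z\|\le L.
$$

Use this bound when $|y|/|a_\eta|$ is small. Otherwise use the preceding one, after a first step to a sufficiently large state. For some $k$ we obtain

$$
E_z(r_1+\dots+r_k)\ge c(|a|^2+|a_0|^2)\qquad\text{for }\|z\|\le L.
$$

Sum the quadratic forms $r_t+\dots+r_{t+k-1}$ over the $N$ times at which $\|Z_{t-1}\|\le L$. The result is at most $k\sum_1^nr_t+C(|a|^2+|a_0|^2)$. Subtracting conditional means and separating residues modulo $k$ leaves $k$ matrix martingales, each with predictable variation at most $CN\le CnT$. By (5.6) and Lemma 5.5(iii),

$$
nT(|a|^2+|a_0|^2)\le C\sum_{t=1}^nr_t+O_P(T^{-\varepsilon})(|a|^2+|a_0|^2).
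$$

If $\gamma<0$, this is (5.9) because $1/T=O_P(1)$. If $\gamma\ge0$, Lemma 5.6 gives in addition $cn|y|^2\le2\sum r_t+CnT|a_\eta|^2$ with probability tending to one, and (5.9) follows again. For (5.10), take $a_0=(\operatorname{av}D_t)a$ and use (4.1). □

In particular, $I$ is nonsingular when $\gamma<0$. When $\gamma\ge0$, its $\lambda$ block is nonsingular by Assumption A.3, while its other blocks and $v_\eta$ vanish.

Write $\tilde O(a_n)$ for a quantity that is $O_P(n^\varepsilon a_n)$ for every $\varepsilon>0$. Let $\Delta=\tilde\theta-\theta_n$.

LEMMA 5.8. *We have $n|\Delta_\lambda|^2+nT|\Delta_\eta|^2=\tilde O(1)$.*

PROOF. Give the half-plane of points $w=(l,r)$ its hyperbolic metric. We use the classical convexity behind the unimodality of the Cauchy likelihood [cf. Copas (1975)]. At distance $d$ along a geodesic from a point $w_0$,

$$
\log(g_{w_0}(u)/g_w(u))=\log(\cosh d-a\sinh d).
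$$

Here $|a|\le1$, with equality for at most two values of $u$. This function of $d$ is 1-Lipschitz and has second derivative $(1-a^2)/(\cosh d-a\sinh d)^2$.

As $w$ leaves compact sets, $g_w/g_{w_0}\to0$ in measure. The bound $g_w(u)/g_{w_0}(u)\le C(1+u^2)/|u-l|$ makes a small power of this ratio uniformly integrable under $f$, so the mean of that power tends to zero. By Jensen's inequality $E\log g_w(e_1)$ has a maximum, which we now call $w_0=(l_0,r_0)$. On compact sets the convexity gives $E\log(g_{w_0}/g_w)(e_1)\ge cd^2$. Using Taylor's formula on a large compact set and Jensen's inequality outside it, we find $\kappa_1>0$ such that

$$
E(g_w(e_1)/g_{w_0}(e_1))^{\kappa_1}\le\exp(-c\min(1,d^2))\qquad\text{for all }w. \tag{5.11}
$$

For a trial value $(\theta',l,r)$ let

$$
w_t=\sigma_t^{-1}\big(\mu_t(\theta')+l\sigma_t(\theta')-\mu_t,\ r\sigma_t(\theta')\big),
$$

and let $d_t$ be its distance from $w_0$. Up to a term free of the trial value, the pilot criterion is $\mathcal K=\sum\log(g_{w_t}/g_{w_0})(e_t)$. Since $w_t$ is predictable, (5.11) shows that $\exp(\kappa_1\mathcal K+c\sum\min(1,d_t^2))$ has mean at most one.

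The exponent is Lipschitz in the trial value with constant $Cm^2n^2$. A union bound over a net of mesh $n^{-3}$ shows that its supremum is $O_P(\log n)$. At $(\theta_n,l_0,r_0)$, (5.3) gives $|\mathcal K|\le C\sum S_{t,0}=O_P(1)$. Therefore, at the maximizer,

$$
\sum_{t=1}^n\min(1,d_t^2)=O_P(\log n).
$$

At that point put $\varrho=(r_0/r)^\delta$ and $a_0=(l_0-lr_0/r,(\varrho-1)/\delta)^\top$. Let $a$ be $\Delta$ with its $\beta$ coordinates multiplied by $\varrho$. The first component of $R_ta-Q_ta_0$ is $(\mu_t(\tilde\theta)-\mu_t)/\sigma_t+lr_0/r-l_0$. By (1.1), the second is exactly

$$
\frac{y_t-\sum_k\tilde\beta_{j(t)k}\,y_{t-k}}{\delta\sigma_t^\delta},\qquad y_t=\sigma_t(\tilde\theta)^\delta-\varrho\sigma_t^\delta .
$$

Both components are always $O(m^C)$. For $t>q$ they are $O(m^C\sum_{k=0}^qd_{t-k})$ when these distances are at most one. Thus $\sum|R_ta-Q_ta_0|^2=\tilde O(1)$, and (5.9) completes the proof. □

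For smooth bounded $\chi$ with $\dot\chi$ bounded, put $A_\chi=E\dot\chi(e_1)$. Integration by parts gives $A_\chi=E\chi(e_1)s(e_1)^\top$.

LEMMA 5.9. *We have*

$$
\sum_{t=1}^n\big(|\operatorname{arsinh}\tilde e_t-\operatorname{arsinh}e_t|^2+|\tilde D_t-D_t|^2+|\tilde D_t\Delta|^2\big)=\tilde O(1). \tag{5.12}
$$

*Let $\chi=\chi_n$ be nonrandom with at most $m$ components, and suppose $\chi\circ\sinh$ and its first two derivatives are bounded by $m^C$. Put $\chi_t=\chi(e_t)-E\chi(e_1)$ and $\tilde\chi_t=\chi(\tilde e_t)-E\chi(e_1)+A_\chi\tilde D_t\Delta$. Then*

$$
\sum\tilde\chi_t=\sum\chi_t+\tilde O(1),\qquad\sum\tilde D_t^\circ\otimes\tilde\chi_t=\sum D_t^\circ\otimes\chi_t+\tilde O(1). \tag{5.13}
$$

PROOF. By Lemma 5.1, with probability tending to one,

$$
S_{t,t-i}\le\rho^{i/2}\qquad\text{for all }m\le i\le t\le n.
$$

Work on this event, and consider $\theta'\in\Theta$ with $|\lambda'-\lambda_n|\le n^{-1/4}$. For a walk with $i$ jumps, $|\log\mathcal W|\le C(1+in^{-1/4})$, and the derivatives of $\mathcal W$ up to order three are at most $C(1+i)^3\mathcal W$. For $t>m$, walks ending at or before $t-m$ therefore contribute $O(n^{-10})$ to (5.3) and its derivatives. A walk stopping at $u$ contributes to a derivative in $\omega$ with an extra factor $\sigma_u^{-\delta}$ in place of its stopping probability. Put

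$$
T_t=\frac1n+\sum_{\max(1,t-m)\le u\le t}\sigma_u^{-\kappa},\qquad\text{so that }T_t\le Cm\text{ and }\sum T_t\le CmnT .
$$

We conclude that $\sigma_t(\theta')\asymp\sigma_t$. The derivatives of orders one to three of $\log\sigma_t(\theta')$ and $\mu_t(\theta')/\sigma_t$ are $O(m^C)$, and those involving $\eta$ are $O(m^CT_t)$. For $t>m$, the choice of $H_0$ affects these quantities by $O(n^{-9})$.

By Lemma 5.8 these bounds apply on the segment from $\theta_n$ to $\tilde\theta$, and

$$
\epsilon_t=m^C\big(|\Delta_\lambda|^2+T_t|\Delta|^2+1_{\{t\le m\}}+n^{-1}\big)
$$

satisfies $\sum\epsilon_t=\tilde O(1)$. The derivative of the residual is $-(1,e_t(\theta'))D_t(\theta')$. So each summand in (5.12) is $O(\epsilon_t)$, which proves (5.12). Taylor's formula also gives

$$
\tilde\chi_t=\chi_t-(\dot\chi(e_t)-A_\chi)D_t\Delta+O(\epsilon_t),\qquad\tilde D_t=D_t+(\partial_\theta D_t)\Delta+O(\epsilon_t).
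$$

Substitute these in $\sum\tilde\chi_t$ and $\sum\tilde D_t\otimes\tilde\chi_t$. The quadratic terms and remainders total $\tilde O(1)$. The coefficients of $\Delta_\lambda$ and $\Delta_\eta$ are martingales with predictable variations $\tilde O(n)$ and $\tilde O(nT)$, respectively. By Lemmas 5.4 and 5.8, the linear terms are $\tilde O(1)$ too. Centering adds another $\tilde O(1)$, because $\operatorname{av}(\tilde D_t-D_t)=\tilde O(n^{-1/2})$ and $\sum\chi_t=\tilde O(n^{1/2})$. □

LEMMA 5.10. *Let $\Psi_n=\Psi(\lambda_n,f)$ and $\psi_n(u)=\int\Psi_nK_u$. Then*

$$
|\Gamma(\lambda_n,f)-\gamma(\theta_n,f)|\le Ce^{-cm},\qquad\nabla_\theta\Gamma(\lambda_n,f)\to\dot\gamma,
$$

*and both $\Psi_n$ and $\psi_n$ tend to $\psi$ in $L^2(f)$. If $\int g=1$ and $\|g-f\|_1\le1/m$, then*

$$
\begin{aligned}
\Gamma(\lambda',g)={}&\Gamma(\lambda_n,f)+\nabla_\lambda\Gamma(\lambda_n,f)^\top(\lambda'-\lambda_n)+\int\Psi_ng\\
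&+O\big(m^C(|\lambda'-\lambda_n|^2+|\lambda'-\lambda_n|\,\|g-f\|_1+\|g-f\|_0^2)\big).
\end{aligned}\tag{5.14}
$$

PROOF. Extend $\Gamma$ to a multilinear form in $g_1,\dots,g_m$, and change variables from errors to observations. The regimes then no longer depend on $\lambda$. The integrand is $Y_\lambda$ times the factors $g_t((\xi_t-\mu_t^*)/\sigma_t^*)/\sigma_t^*$. With the observations fixed, the first two derivatives of $Y_\lambda$ and $\log\sigma_t^*$ are $O(m^C)$, and $|\partial_\lambda\mu_t^*|\le C\sigma_t^*$. Differentiating and then integrating from the last variable to the first gives

$$
|\partial_\lambda^i\Gamma(\lambda;g_1,\dots,g_m)|\le m^C\max_{i_1+\dots+i_m\le i}\prod_t\|g_t\|_{i_t},\qquad i=0,1,2. \tag{5.15}
$$

Replacing $f$ by $g$ one factor at a time proves (5.14), since $\|g\|_0^m\le e$ and $\int\Psi_nf=0$.

By (5.5), removing the cutoff changes $Y_\lambda$ by $O(e^{-cm})$ in conditional $L^2$, given $Z_{m-1}^*$. Lemma 5.3 thus gives the first bound. With $w_i=(P^*)^{i-1}\bar\ell-\gamma(\theta_n,f)$, it also gives

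$$
\Psi_n(u)=E\ell(Z^*_{m-1},u)-\gamma(\theta_n,f)+\sum_{i=1}^{m-1}Ew_i(F(Z^*_{m-i-1},u))+o(1)
$$

in $L^2(f)$, where $|w_i|\le C\rho^i$. As $L^2(f)$-valued functions, $\ell(z,\cdot)$ and $w_i(F(z,\cdot))$ are admissible. For the first, use (5.5). For the second, use the admissibility of $w_i$ and the continuity of affine substitutions in $L^2_{\rm loc}$. So (5.4) and Lemma 5.2 give $\Psi_n\to\psi$, because $\Pi^*\nu=0$.

This convergence also holds in $L^2_{\rm loc}$, and $|\Psi_n(u)|\le C\log|u|$ for large $|u|$. Hence smoothing preserves the limit, and $\psi_n\to\psi$.

Finally, the differentiation above yields

$$
\nabla_\theta\Gamma(\lambda_n,f)=E\nabla_\theta Y+\sum_{t=1}^mE[YD_t^{*\top}s(e_t)].
$$

Up to $o(1)$, the first term is $E\nabla_\theta\log\|Z_m^*\|-E\nabla_\theta\log\|Z_{m-1}^*\|$. These two expectations have the same limit, by truncation, (5.4) and Lemma 5.2. Since $Es(e_t)=0$, the summand with $t=m-i<m$ is $E[w_i(Z_t^*)D_t^{*\top}s(e_t)]+O(e^{-cm})$, and this expectation is $O(\rho^i)$. By the same argument it converges to its stationary value, as does the summand with $t=m$. The limits add up to

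$$
E[(\ell(Z_0^*,e_1)+\nu(Z_1^*))D_1^{*\top}s(e_1)]=\dot\gamma.\qquad\square
$$

PROOF OF THEOREM 3.1. We expand the two terms of $\hat\gamma$ and then show that the pilot error cancels.

*The fitted exponent.* The norm $\|\cdot\|_i$ is equivalent to the $W^{i,1}$ norm of the density on the $\operatorname{arsinh}$ scale, where $\hat f$ is an ordinary kernel estimate. For $i=0,1$, its error in this norm has three parts. The bias is $O(b^{3-i})$. The random error is $O_P((nb^{1+2i})^{-1/2})$, by the Cauchy–Schwarz inequality and $E\operatorname{arsinh}^2e_1<\infty$. The use of residuals contributes $\tilde O(n^{-1/2}b^{-1-i})$, by (5.12). Thus

$$
\|\hat f-f\|_0=\tilde O(n^{-3/10}),\qquad\|\hat f-f\|_1=\tilde O(n^{-1/10}).
$$

Since $|\Psi_n|\le Cm^2$, the bias bound also gives $E\psi_n(e_1)=O(m^2b^3)$. Now apply (5.14), noting that $\int\Psi_n\hat f=\operatorname{av}\psi_n(\tilde e_t)$, and apply (5.13) with $\chi=b^2\psi_n$. Using $\psi_n\to\psi$, we get

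$$
\begin{aligned}
\Gamma(\tilde\lambda,\hat f)-\gamma(\theta_n,f)={}&\operatorname{av}\psi(e_t)+\nabla_\theta\Gamma(\lambda_n,f)^\top\Delta\\
&-A_{\psi_n}(\operatorname{av}\tilde D_t)\Delta+o_P(n^{-1/2}).
\end{aligned}
$$

Use (5.15) to replace first $\hat f$ by $f$ and then $\tilde\lambda$ by $\lambda_n$. This changes $\nabla_\theta\Gamma$ by $\tilde O(n^{-1/10})$. It also shows that $(\hat\psi-\psi_n)\circ\sinh$ and its derivative are uniformly bounded by

$$
m^C\big(b^{-1}\|\hat f-f\|_0+b^{-2}|\Delta_\lambda|\big)=\tilde O(n^{-1/10}).
$$

With (5.12), this gives $\operatorname{av}\dot{\hat\psi}(\tilde e_t)=A_{\psi_n}+\tilde O(n^{-1/10})$. Also $A_{\psi_n}\to E\psi(e_1)s(e_1)^\top$. Both $\Delta_\lambda$ and $(\operatorname{av}\tilde D_t)\Delta$ are $\tilde O(n^{-1/2})$. It follows that $\hat v\to v$ and $\operatorname{av}\hat\psi(\tilde e_t)^2\to E\psi(e_1)^2$ in probability, and that

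$$
\Gamma(\tilde\lambda,\hat f)-\gamma(\theta_n,f)=\operatorname{av}\psi(e_t)+\hat v^\top\Delta+o_P(n^{-1/2}). \tag{5.16}
$$

*The correction.* Let $V_n=\operatorname{cov}B(e_1)+m^{-1}\mathrm{Id}$ and $s_n=A_B^\top V_n^{-1}(B-EB(e_1))$. The matrix $L=A_B^\top V_n^{-1}$ minimizes $E|s-L(B-EB)|^2+|L|^2/m$, with the Frobenius norm. The minimum tends to zero because $\mathcal G$ is dense. Hence $s_n\to s$ in $L^2(f)$ and $A_B^\top V_n^{-1}A_B=Es_ns^\top\to\Lambda$.

By (5.12), $\hat A-A_B$ and $\hat V-V_n$ are $\tilde O(n^{-1/2})$. Therefore $\hat\Lambda\to\Lambda$ and, by Lemma 5.6, $\hat I\to I$. Applying (5.13) with $\chi=B$ gives

$$
\hat G=G-\hat I\Delta+\tilde O(1/n),\qquad G=\operatorname{av}D_t^{\circ\top}s_n(e_t).
$$

Put $\hat a=\hat I^{-1}\hat v$. Adding $\hat a^\top\hat G$ to (5.16) cancels $\hat v^\top\Delta$ and leaves

$$
\hat\gamma-\gamma(\theta_n,f)=\operatorname{av}\psi(e_t)+\hat a^\top G+|\hat a|\,\tilde O(1/n)+o_P(n^{-1/2}). \tag{5.17}
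$$

*The intercepts.* If $\gamma<0$, then $\hat a\to I^{-1}v$. Suppose $\gamma\ge0$, so that $T\to0$ in probability. We claim that

$$
|\hat I_{\lambda\eta}|+|\hat v_\eta|=O_P(T^{9/10}),\qquad|\hat I_{\eta\eta}^{-1}|=O_P(T^{-11/10}),\qquad|G_\eta|=O_P(n^{-1/2}T^{2/5}). \tag{5.18}
$$

The last bound follows from (5.8) and Lemma 5.4.

By the derivative bounds in Lemma 5.9, replacing $D_t$ by $\tilde D_t$ changes the average in (5.8) by $\tilde O(T|\Delta|+1/n)=T\,\tilde O((nT)^{-1/2})$. In (5.10) the same replacement adds $\tilde O(1)|a|^2$ to the right side. On $\{T\ge n^{-1/2}\}$ these errors are negligible compared with $T$ and $nT|a|^2$, respectively. On $\{T<n^{-1/2}\}$, every $\tilde O(1)$ quantity is $O_P(T^{-1/10})$. So (5.8) holds for $\tilde D_t$, which gives the first bound. Likewise, for $a=(0,a_\eta)$,

$$
nT|a|^2\le O_P(T^{-1/10})\Big(|a|^2+\sum|\tilde D_t^\circ a|^2\Big)\le O_P(T^{-1/10})\,n\,a^\top\hat Ia,
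$$

which gives the second.

Eliminate $\hat a_\eta$ from $\hat I\hat a=\hat v$. By (5.18), this changes $\hat I_{\lambda\lambda}$ and $\hat v_\lambda$ by $O_P(T^{7/10})$. Hence $\hat a_\lambda\to I_{\lambda\lambda}^{-1}v_\lambda$ and $\hat a_\eta=O_P(T^{-1/5})$. Consequently

$$
\hat a_\eta^\top G_\eta=o_P(n^{-1/2}),\qquad\hat a_\eta^\top\hat v_\eta=o_P(1),\qquad|\hat a|=O_P(n^{1/5}).
$$

*Conclusion.* In both cases $\hat\tau^2\to\tau^2$, and (5.17) becomes

$$
\begin{gathered}
\sqrt n(\hat\gamma-\gamma(\theta_n,f))=\frac1{\sqrt n}\sum_{t=1}^n\zeta_t+o_P(1),\\
\zeta_t=\psi(e_t)+v^\top I^+(D_t-ED)^\top s(e_t).
\end{gathered}\tag{5.19}
$$

The $\zeta_t$ are martingale differences with uniformly integrable squares. Their average conditional variance tends to $\tau^2$ by Lemma 5.6, so the martingale central limit theorem applies. Also $\tau>0$, since $\psi(u)=\log|u|+O(1)$ as $|u|\to\infty$, by (5.5).

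These conclusions hold along every convergent sequence $\theta_n$, constant sequences included. A diagonal argument applied to the convergence of $\hat\tau$ shows that $\tau(\cdot,f)$ is continuous. Compactness of $\Theta$ then gives the uniformity. □

PROOF OF COROLLARY 3.2. The event in question is $\sqrt n(\hat\gamma-\gamma)/\tau<-y\hat\tau/\tau-\sqrt n\gamma/\tau$. Apply Theorems 2.1 and 3.1. □

PROOF OF THEOREM 3.3. Take $\theta_n=\theta$ in the preceding results. The densities $f(1+g/\sqrt n)$ are comparable to $f$ and lie within $O(n^{-1/2})$ of it in $\|\cdot\|_1$. So Lemma 5.3 and the first bound of Lemma 5.10 hold for them with common constants. The limit $\gamma'(k)$ now follows from (5.14).

Next we prove local asymptotic normality by the usual square root expansion [cf. Swensen (1985)]. Put $L_t(k)=a^\top D_t^\top s(e_t)+g(e_t)$. Let $L(k)$ and $\zeta$ denote $L_t(k)$ and $\zeta_t$ with $D_t$ replaced by $D$, taken independent of $e_t$.

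Since the Fisher information is finite, the family obtained from $f(1+\varepsilon g)$ by changing location and log scale is differentiable in quadratic mean at $f$, with score $(s^\top,g)$. Under $P_{n,k}$, the conditional law of $(\xi_t-\mu_t)/\sigma_t$ belongs to this family. By the proof of Lemma 5.9, its parameter is $n^{-1/2}(D_ta,1)+O(m^C/n)$ for all $t\le n$, with $P_{n,0}$-probability tending to one.

Write the one-step likelihood ratio as $(1+W_t/2)^2$, and let $E_{t-1}$ denote conditional expectation under $P_{n,0}$. Then

$$
\sum E_{t-1}\big(W_t-L_t(k)/\sqrt n\big)^2=o_P(1),\qquad E_{t-1}W_t=-\tfrac14E_{t-1}W_t^2 .
$$

By Lemma 5.6, $\max|W_t|\to0$, and both $\sum W_t^2$ and $\sum E_{t-1}W_t^2$ tend to $EL(k)^2$. Expanding the logarithm gives

$$
\log\frac{dP_{n,k}}{dP_{n,0}}=\frac1{\sqrt n}\sum_{t=1}^nL_t(k)-\frac12EL(k)^2+o_P(1). \tag{5.20}
$$

Since $v$ lies in the range of $I$, (3.1) gives $E\zeta^2=\tau^2$ and

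$$
E[\zeta L(k)]=E\psi g+a^\top(ED)^\top E\psi s+a^\top v=\gamma'(k).
$$

Moreover, $\zeta$ lies in the $L^2$ closure of the linear space $\{L(k)\}$. To see this, take $a=I^+v$ and let $g\in\mathcal G$ approach $\psi-a^\top(ED)^\top s$. Hence the linear functional $L(k)\mapsto\gamma'(k)$ has norm exactly $\tau$.

By (5.19), (5.20) and Le Cam's third lemma, $\sqrt n(\hat\gamma-\gamma_{n,k})$ converges to $N(0,\tau^2)$ under each $P_{n,k}$. Contiguity gives $\hat\tau\to\tau$ there too. The convolution theorem [van der Vaart and Wellner (1996), Theorem 3.11.2] states that under (5.20), for a real parameter whose derivative is a linear functional of norm $\tau$, every limit law independent of $k$ has $N(0,\tau^2)$ as a convolution factor. This proves (i). When $\gamma=0$, it also shows that our test rejects with limiting probability $\Phi(-y-\gamma'(k)/\tau)$.

For the bound in (ii), let $\gamma'(k)<0$ and $\varepsilon>0$. Choose $k'$ so that $L(k')-L(k)$ is close in $L^2$ to $(1+\varepsilon)|\gamma'(k)|\zeta/\tau^2$. Then $\gamma'(k')>0$, so the given tests have asymptotic level $\Phi(-y)$ under $P_{n,k'}$. By (5.20) and the Neyman–Pearson lemma, their power against $P_{n,k}$ is at most

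$$
\Phi\big(-y+\|L(k')-L(k)\|_{L^2}\big)+o(1).
$$

The norm can be made arbitrarily close to $|\gamma'(k)|/\tau$. □
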